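# The Bachoc–Robins conjecture for series–parallel zonotopes and the regular truncated octahedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachoc and Robins conjectured that if the unit ball of a norm tiles $\mathbb R^n$ by translation, then a measurable set avoiding distance 1 has density at most $2^{-n}$. We prove this in every dimension for the zonotopes of all graphs with no $K_4$ minor, with arbitrary edge weights. This class contains the known cases, namely the plane and the Voronoi cells of $A_n$. It also contains every parallelohedron of four of the five three-dimensional types. For the fifth type, the truncated octahedra, we prove the conjecture in the regular case and the bound $17/128$ in general. As a consequence, $\mathbb R^3$ has chromatic number 8 for every parallelohedron norm. No computer calculation is used.

## 1. Introduction

Let $P=-P$ be the unit ball of a norm on an $n$-dimensional real space. Call a set $A$ *avoiding* if $a-b\notin\partial P$ for all $a,b\in A$. Let $m_1(P)$ be the supremum of the upper densities of measurable avoiding sets. Let $\chi(P)$ be the least number of avoiding sets, measurable or not, that cover the space. Both quantities are invariant under invertible linear maps.

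If $P$ tiles space by translation, it is called a *parallelohedron*. In that case $m_1(P)\ge 2^{-n}$.

**Conjecture** (Bachoc and Robins, see [2]). *Every $n$-dimensional parallelohedron satisfies $m_1(P)=2^{-n}$.*

### Previous results

Bachoc, Bellitto, Moustrou and Pêcher [2] proved the conjecture for $n=2$, for cubes, and for the Voronoi cells of the root lattices $A_n$. They credit the regular hexagon to Shiryaev. They deduced $\chi(P)=2^n$ in these cases, and obtained a weaker density bound for $D_n$. The plane and $A_n$ are still the cases recorded in Rosenmann's 2026 paper [11].

The theses of Moustrou [10] and Bellitto [3] treat particular three-dimensional cells. They settle one special elongated dodecahedron, and for the regular truncated octahedron they give a computer-assisted upper bound of about $0.1304$. (These two statements are quoted from memory and are not used below.) Spectral bounds for Voronoi cells of root lattices are studied in [7]. We know of no stronger results.

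### New results

Let $G=(V,E)$ be a connected graph with $n+1$ vertices and weights $w_e>0$. Orient its edges arbitrarily. For $e=(i\to j)$ put $z_e=w_e(\mathbf e_i-\mathbf e_j)\in\mathbb R^V$, and let
$$Z(G,w)=\sum_{e\in E}[-z_e,z_e]\ \subset\ \Big\{x\in\mathbb R^V:\sum_i x_i=0\Big\}.$$

Up to linear equivalence, these zonotopes are exactly the Voronoi cells of the lattices that have an obtuse superbase. The weights are the nonzero Selling parameters [4]. In particular, $Z(G,w)$ tiles by a lattice.

For $n\le3$, every parallelohedron is linearly equivalent to a Voronoi cell [5], and every lattice has an obtuse superbase [4]. The three-dimensional parallelohedra are therefore as follows.

| $G$ | type of $Z(G,w)$ |
|---|---|
| tree | parallelepiped |
| triangle with a pendant edge | hexagonal prism |
| 4-cycle | rhombic dodecahedron |
| $K_4$ minus an edge | elongated dodecahedron |
| $K_4$ | truncated octahedron |

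**Theorem 1.** *Let $G$ be a connected graph on $n+1$ vertices with no $K_4$ minor. For all positive weights $w$, the zonotope $P=Z(G,w)$ satisfies $m_1(P)=2^{-n}$ and $\chi(P)=2^n$.*

The planar theorem of [2] is the case $|V|=3$. The $A_n$ theorem of [2] is the case of a cycle with equal weights. Theorem 1 also applies to all outerplanar graphs, all $K_{2,m}$ and all 2-trees, with up to $2n-1$ free weights.

The smallest graph not covered is $K_4$. For it we prove two results.

**Theorem 2.** *The regular truncated octahedron, which is the Voronoi cell of the body-centred cubic lattice, satisfies $m_1(P)=1/8$.*

**Theorem 3.** *For all positive weights, $P=Z(K_4,w)$ satisfies $m_1(P)\le 17/128$ and $\chi(P)=8$.*

**Corollary.** *Every three-dimensional parallelohedron satisfies $\chi(P)=8$. It satisfies $m_1(P)=1/8$, except possibly when it is a truncated octahedron that is not linearly equivalent to the regular one.*

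We do not prove the full conjecture. For the remaining truncated octahedra we obtain only $16/128\le m_1(P)\le17/128$.

## 2. Preliminaries

The first two lemmas are standard; see [2, 9].

**Lemma 4.** *If $P$ tiles by a lattice $\Lambda$, then $\chi(P)\le2^n$ and $m_1(P)\ge2^{-n}$.*

*Proof.* Fix a vector $v$ parallel to no facet. For each $x$ there is a unique $\lambda\in\Lambda$ such that $2x+\varepsilon v\in\lambda+\operatorname{int}P$ for all small $\varepsilon>0$. Colour $x$ by $\lambda \bmod 2\Lambda$.

Two points of the same colour differ by an element of $\Lambda+\operatorname{int}P$, and this set misses $\partial P$. The $2^n$ colour classes are measurable, periodic, and translates of one another. ∎

**Lemma 5.** *Let $(x_i)_{i\in I}$ be a nonempty finite family of points. Suppose every avoiding set contains $x_i$ for at most $\theta|I|$ indices $i$. Then $m_1(P)\le\theta$ and $\chi(P)\ge1/\theta$.*

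*Proof.* The second claim is immediate. If $A$ is avoiding, so are its translates, and hence $\sum_i 1_A(x+x_i)\le\theta|I|$ for all $x$. Integrating over large cubes gives the first claim. ∎

For $\emptyset\ne U\subsetneq V$, the *cut* of $U$ is the set of edges with exactly one end in $U$. Let $\partial U\in\mathbb Z^E$ equal $1$ on edges leaving $U$, $-1$ on edges entering $U$, and $0$ elsewhere. For $P=Z(G,w)$ we have
$$c\in[-1,1]^E\text{ and }c=\partial U\text{ on the cut of }U\quad\Longrightarrow\quad\sum_e c_ez_e\in\partial P. \tag{1}$$
Indeed, such a point maximises the functional $x(U)=\sum_{i\in U}x_i$ on $P$.

## 3. Proof of Theorem 1

We lift an avoiding set to $\mathbb Z^E$, view its points as unit boxes, and count their corners. To make an induction possible, we replace each coordinate line by an arbitrary digraph.

Digraphs may have parallel arcs but no loops. An arc $\alpha$ has a tail $\alpha^-$ and a head $\alpha^+$, which are its two *ends*. Write $\alpha\prec\beta$ if $\alpha^+=\beta^-$.

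Let $G=(V,E)$ be a connected loopless multigraph with oriented edges, and let a digraph $\Gamma_e$ be given for each $e\in E$. A *box* is a tuple $a=(a_e)_{e\in E}$ in which $a_e$ is an arc of $\Gamma_e$. Its *corners* are the tuples obtained by choosing one end of each $a_e$.

A finite set $A$ of boxes is *admissible* if any $a,b\in A$ with a common corner satisfy two conditions.

* **(A1)** For each $e$, if $a_e$ and $b_e$ have the same tail or the same head, then $a_e=b_e$.
* **(A2)** There is no $\emptyset\neq U\subsetneq V$ such that $a_e\prec b_e$ for all $e$ leaving $U$ and $b_e\prec a_e$ for all $e$ entering $U$.

Let $c(A)$ be the number of distinct corners of boxes in $A$.

**Proposition 6.** *If $G$ has no $K_4$ minor and $A$ is admissible, then $c(A)\ge2^{|V|-1}|A|$.*

*Proof.* We use induction on $|E|$. The case $E=\emptyset$ is trivial. Reversing an edge $e$ together with all arcs of $\Gamma_e$ preserves admissibility, so we may orient edges as we please.

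By Dirac's theorem [6], a simple graph of minimum degree at least 3 has a $K_4$ minor. Hence one of the following cases occurs.

**Case 1: there are parallel edges $e,f$.** Orient them alike and replace them by one edge $g$. Let $\Gamma_g$ have an arc $(\alpha,\beta)$ from $(\alpha^-,\beta^-)$ to $(\alpha^+,\beta^+)$ for each pair of arcs $\alpha$ of $\Gamma_e$ and $\beta$ of $\Gamma_f$.

Then $A$ becomes a set of boxes for the new graph, and each new corner of a box is one of its old corners. A violation of (A1) or (A2) in the new system is also a violation in the old one. Induction gives the result.

**Case 2: there is a vertex of degree 1, with edge $e$.** Let $G'$ be $G$ without this vertex. For a vertex $p$ of $\Gamma_e$, form $A_p$ by taking the boxes $a\in A$ for which $p$ is an end of $a_e$, and deleting their $e$-coordinate.

Each $A_p$ is admissible for $G'$; to check (A2), put the deleted vertex on the same side as its neighbour. Also $c(A)=\sum_pc(A_p)$.

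The map $(a,\pm)\mapsto(a_e^\pm,(a_f)_{f\ne e})$ is injective. A collision with equal signs would violate (A1), and a collision with opposite signs would violate (A2) for the cut $\{e\}$. Thus $\sum_p|A_p|=2|A|$, and induction gives the result.

**Case 3: there is a vertex $x$ of degree 2, with edges $e=(u\to x)$ and $f=(x\to u')$, where $u\ne u'$.** Let $G'$ be obtained by replacing $x,e,f$ with one edge $g=(u\to u')$. It is a minor of $G$. We construct an admissible set $A'$ for $G'$ with
$$|A'|\ge4|A|,\qquad c(A')\le2c(A). \tag{2}$$
Induction then gives $2c(A)\ge2^{|V|-2}\cdot4|A|$, as required.

*Construction.* Below, $p,\alpha,\alpha'$ refer to $\Gamma_e$, and $q,\beta,\beta'$ refer to $\Gamma_f$. The vertices of $\Gamma_g$ are the triples $(p,q,i)$ with $i\in\{0,1\}$. It has three kinds of arcs:

| arc | tail | head | centre |
|---|---|---|---|
| $[p,q]$ | $(p,q,0)$ | $(p,q,1)$ | $(p,q)$ |
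| $[\alpha\alpha',q]$, for $\alpha\prec\alpha'$ | $(\alpha^-,q,1)$ | $(\alpha'^+,q,0)$ | $(\alpha^+,q)$ |
| $[p,\beta\beta']$, for $\beta\prec\beta'$ | $(p,\beta^-,1)$ | $(p,\beta'^+,0)$ | $(p,\beta^+)$ |

Call the last two kinds *long*. Write a box of $A$ as $(\alpha,\beta,y)$, where $y$ lists the coordinates other than $e,f$. Define $A'$ by three rules.

* $([p,q],y)\in A'$ if $A$ contains some $(\alpha,\beta,y)$ with $p$ an end of $\alpha$ and $q$ an end of $\beta$.
* $([\alpha\alpha',q],y)\in A'$ if $A$ contains $(\alpha,\beta,y)$ and $(\alpha',\beta,y)$ for one and the same arc $\beta$ with end $q$.
* $([p,\beta\beta'],y)\in A'$ if $A$ contains $(\alpha,\beta,y)$ and $(\alpha',\beta',y)$ for some arcs $\alpha,\alpha'$ with end $p$. These two arcs may be equal or different.

We call the boxes of $A$ in these rules *witnesses*. A long arc has a first and a second witness, in the order listed.

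*Proof of (2).* If $((p,q,i),v)$ is a corner of a box in $A'$, then $(p,q,v)$ is a corner of one of its witnesses. Hence $c(A')\le2c(A)$.

Now fix $p,q,y$. Let $k$ be the number of boxes $(\alpha,\beta,y)\in A$ with $p$ an end of $\alpha$ and $q$ an end of $\beta$. By (A1), these boxes use at most one arc into $p$ and one arc out of $p$, and likewise at $q$. By (A2) for $U=\{x\}$, the combinations (out, in) and (in, out) do not both occur. So $k\le3$.

We claim that at least $k$ boxes $(\gamma,y)\in A'$ have $\gamma$ centred at $(p,q)$.

* If $k\ge1$, the first rule gives one.
* If two of the $k$ boxes have the same $f$-coordinate, the second rule gives another.
* If two of them have different $f$-coordinates, the third rule gives another.

For $k=2$ one of the last two alternatives holds, and for $k=3$ both hold. This proves the claim. The sum of $k$ over all $p,q,y$ is $4|A|$, so (2) follows.

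*Admissibility of $A'$.* We use the following consequence of (A1), and its analogue for $f$.

> (∗) Let $\alpha\prec\alpha'$. Suppose two boxes of $A$ with a common corner have $e$-coordinates $\alpha_0$ and $\alpha$, and $\alpha^-$ is an end of $\alpha_0$. Then $\alpha_0\prec\alpha$ or $\alpha_0\prec\alpha'$.

Indeed, either $\alpha_0^+=\alpha^-$, or $\alpha_0^-=\alpha^-$ and then $\alpha_0=\alpha$.

We also use a symmetry. Reversing all arcs of all the digraphs preserves admissibility. It commutes with our construction, up to exchanging the labels 0 and 1.

Let $(\gamma,y),(\gamma',y')\in A'$ have a common corner, and let $v$ be a common corner of $y$ and $y'$. These two boxes have witnesses with a common corner. This gives (A1) in every coordinate other than $g$. It also gives (A2) for every cut not containing $g$, by putting $x$ on the same side as $u$ and $u'$.

*(A1) in coordinate $g$.* By the symmetry we may assume that $\gamma$ and $\gamma'$ have the same tail. If this tail is $(p,q,0)$, both arcs equal $[p,q]$. So let it be $(p,q,1)$. Then both arcs are long.

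Suppose they are of the same kind, say $[\alpha\alpha',q]$ and $[\bar\alpha\bar\alpha',q]$. The first witnesses share the corner $(p,q,v)$, so $\alpha=\bar\alpha$. The second witnesses then share the corner $(\alpha^+,q,v)$, so $\alpha'=\bar\alpha'$. The other kind is handled in the same way.

Suppose they are of different kinds, say $\gamma=[\alpha\alpha',q]$ and $\gamma'=[p,\beta\beta']$. Let $(\alpha,\beta_0,y)$ and $(\alpha',\beta_0,y)$ be the witnesses for $\gamma$. Applying (∗) in coordinate $f$ to the two first witnesses gives $\beta_1\in\{\beta,\beta'\}$ with $\beta_0\prec\beta_1$.

Let $b=(\alpha_0,\beta_1,y')$ be the corresponding witness for $\gamma'$. It shares the corner $(p,\beta_0^+,v)$ with $(\alpha,\beta_0,y)$. So (∗) gives $\alpha_1\in\{\alpha,\alpha'\}$ with $\alpha_0\prec\alpha_1$.

Now $a=(\alpha_1,\beta_0,y)$ and $b$ lie in $A$ and have a common corner. They satisfy $a_f\prec b_f$ and $b_e\prec a_e$. This contradicts (A2) for $U=\{x\}$.

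*(A2) for cuts containing $g$.* Suppose that $(\gamma,y)$ and $(\gamma',y')$ violate (A2) for a set $U$ whose cut contains $g$. By exchanging the boxes and complementing $U$, we may assume that $g$ leaves $U$. Then $\gamma\prec\gamma'$, so exactly one of these arcs is long. By reversing all arcs and exchanging the boxes if necessary, we may assume that $\gamma=[p,q]$ and that $\gamma'$ is long with tail $(p,q,1)$.

Let $a$ be a witness for $(\gamma,y)$. It shares the corner $(p,q,v)$ with the first witness for $(\gamma',y')$.

If $\gamma'=[\alpha\alpha',q]$, then by (∗) one of its witnesses $b$ satisfies $a_e\prec b_e$. The boxes $a,b$ share the corner $(a_e^+,q,v)$ and violate (A2) for $U$.

If $\gamma'=[p,\beta\beta']$, we obtain in the same way a witness $b$ with $a_f\prec b_f$. Then $a,b$ violate (A2) for $U\cup\{x\}$.

Both are contradictions, so $A'$ is admissible. ∎

*Proof of Theorem 1.* Let each $\Gamma_e$ be the directed path on $\{0,\dots,K\}$ whose arc number $t$ goes from $t-1$ to $t$. Boxes are then the elements of $\{1,\dots,K\}^E$. For an avoiding set $X$, put
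$$A=\Big\{a\in\{1,\dots,K\}^E:\sum_ea_ez_e\in X\Big\}.$$

Condition (A1) is automatic. Boxes with a common corner differ by a vector in $\{-1,0,1\}^E$, so (A2) follows from (1). Proposition 6 gives $|A|\le2^{-n}(K+1)^{|E|}$.

Apply Lemma 5 with $\theta=2^{-n}(1+1/K)^{|E|}$ and let $K\to\infty$. This gives $m_1(P)\le2^{-n}$ and $\chi(P)\ge2^n$. Lemma 4 gives the reverse inequalities. ∎

## 4. Proof of Theorem 3

Let $G=K_4$ on $\{1,2,3,4\}$, let $P=Z(G,w)$, and put $Q=\{\sum_e\pm\frac12z_e\}$.

**Proposition 7.** *Every finite avoiding set $A$ satisfies $|A+Q|\ge\frac{128}{17}|A|$. If $A$ contains no translate of the four-point set $\{\pm\frac12z_{12}\pm\frac12z_{34}\}$, then $|A+Q|\ge8|A|$.*

The proof repeatedly replaces a set by a union and an intersection of two translates. This device is familiar from Dyson's transform and from order shattering [1].

*Proof.* For an edge $e$ and a finite set $X$, define
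$$O_e^0X=(X+\tfrac12z_e)\cup(X-\tfrac12z_e),\qquad O_e^{\pm1}X=\big((X+\tfrac12z_e)\cap(X-\tfrac12z_e)\big)\pm z_e.$$
These operations preserve inclusion and commute with translations. Moreover $O_e^{\pm1}X\subseteq O_e^0X$ and $|O_e^0X|+|O_e^{1}X|=2|X|$.

Order the edges with $12$ and $34$ first. For $\tau\in\{-1,0,1\}^E$, let $A[\tau]$ be the result of applying the operations $O_e^{\tau_e}$ to $A$ in this order. Its size depends only on the support $S$ of $\tau$; call it $v_S$. Then
$$A[\tau]\subseteq A[0]=A+Q,\qquad \sum_{S\subseteq E}v_S=64|A|. \tag{3}$$

We claim the following.

* **(a)** If $\tau-\tau'$ is a nonzero linear combination of the vectors $\partial U$, then $A[\tau]\cap A[\tau']=\emptyset$.
* **(b)** If $S$ contains a cut, then $v_S=0$.

To see this, let $x\in O_e^sX$ and $y\in O_e^tY$. At least one of the two points $x'=x-(s\pm\frac12)z_e$ lies in $X$, and both do if $s\ne0$. The same holds for $y'=y-(t\pm\frac12)z_e$ and $Y$. We can therefore choose $x'\in X$ and $y'\in Y$ with
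$$y'-x'=y-x+c_ez_e,\qquad c_e\in\{-1,0,1\}.$$
If $s\neq t$, we can arrange that $c_e=\operatorname{sign}(s-t)$. If $s=t\ne0$, we can prescribe $c_e$ freely.

Starting from $x=y\in A[\tau]\cap A[\tau']$, undo the six operations in this way. We obtain $a,b\in A$ with $b-a=\sum c_ez_e$.

In case (a), there is a nonconstant function $h$ on $V$ such that $\tau-\tau'$ equals $h(i)-h(j)$ on each edge $i\to j$. Let $U$ be the set where $h$ is largest. Then $c=\partial U$ on the cut of $U$, contradicting (1). In case (b), take $\tau=\tau'$ with support $S$ and prescribe $c=\partial U$ on the given cut. Again (1) gives a contradiction. This proves the claims.

The nonempty edge sets containing no cut are the 6 single edges, the 12 paths of length two, the 12 paths of length three, the 4 triangles, and the perfect matchings
$$M_1=\{12,34\},\qquad M_2=\{13,24\},\qquad M_3=\{14,23\}.$$

Write $[ij]=-[ji]$ for the unit vector of an edge traversed from $i$ to $j$. For an edge $ij$, let $k,l$ be the other two vertices, and consider the five sign vectors
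$$[ij],\quad [ij]-\partial\{i\},\quad[ij]+\partial\{j\},\quad[ij]-\partial\{i,k\},\quad[ij]-\partial\{i,l\}.$$
Their supports are the paths $ij$, $kil$, $kjl$, $ilkj$ and $iklj$. As $ij$ runs through the six edges, every path of length one, two or three occurs exactly once. By (a) and (3), the numbers $v_S$ for all these paths have sum at most $6|A+Q|$.

Next put $\omega=[13]+[24]$, and consider the six sign vectors
$$\omega,\quad\omega-\partial\{1,2\},\quad\omega-\partial\{1\},\quad\omega-\partial\{2\},\quad\omega+\partial\{3\},\quad\omega+\partial\{4\}.$$
Their supports are $M_2$, $M_3$ and the four triangles. So the numbers $v_S$ for these six sets have sum at most $|A+Q|$. In particular $v_{M_2}+v_{M_3}\le|A+Q|$.

Adding $v_\emptyset=|A+Q|$ and using (3), we obtain
$$64|A|\le8|A+Q|+v_{M_r} \tag{4}$$
for $r=1$. Claim (a) holds for every ordering of the edges, so permuting the vertices in the last list gives (4) for $r=2,3$ as well.

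One of $v_{M_2},v_{M_3}$ is at most $\frac12|A+Q|$, and this proves the first assertion. Under the hypothesis of the second assertion, $O_{34}^1O_{12}^1A=\emptyset$. Then $v_{M_1}=0$, and (4) applies. ∎

*Proof of Theorem 3.* The group $L=\sum_e\mathbb Zz_e$ is free abelian of finite rank, and $Q$ lies in one of its cosets. A large coordinate box $F\subset L$ therefore satisfies $|F+Q|\le(1+\varepsilon)|F|$.

By Proposition 7, every avoiding subset of $F$ has at most $\frac{17}{128}(1+\varepsilon)|F|$ points. Lemma 5 gives $m_1(P)\le17/128$ and $\chi(P)\ge128/17>7$. Lemma 4 gives $\chi(P)\le8$. ∎

**Remark.** Proposition 6 is false for $K_4$. In $\{1,\dots,2K\}^6$, consider the points whose odd coordinates form a matching, possibly empty.

A union of two matchings contains a cut only if they are distinct perfect matchings. Two such points violating (A2) must then differ by $\pm\partial\{1,j\}$ for some $j\in\{2,3,4\}$. These three vectors are linearly independent, so the graph of violations is bipartite.

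We can thus keep all points with at most one odd coordinate, and at least half of those with a perfect matching. This gives an admissible set of density at least $\frac7{64}+\frac3{128}=\frac{17}{128}$. So Theorem 2 needs more geometric information than admissibility.

## 5. Proof of Theorem 2

### 5.1. Sets of small diameter

The next lemma is a lattice counterpart of the Brunn–Minkowski argument for sets with block structure in [8].

**Lemma 8.** *Let $G$ be a connected multigraph on $n+1$ vertices with all weights 1. Put $R_G=\sum_e\{0,z_e\}$, and let $d_G(U)$ be the size of the cut of $U$. Let $N$ be a finite set of integer vectors with coordinate sum zero. Suppose that*
$$x(U)-y(U)<d_G(U)\qquad\text{for all }x,y\in N\text{ and }\emptyset\ne U\subsetneq V.$$
*Then $|N+R_G|\ge2^n|N|$.*

*Proof.* We use induction on the number of edges. Loops may be deleted, and the case of no edges is trivial.

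Choose an edge $e=ij$. Let $x\mapsto\bar x$ merge the coordinates $i,j$ by adding them. The fibres of this map are cosets of $\mathbb Zz_e$, which we order in the direction of $z_e$. The image $\bar N$ satisfies the hypothesis for $G/e$. Hence the number $\ell$ of fibres met by $N+R_{G-e}$ satisfies
$$\ell=|\bar N+R_{G/e}|\ge2^{n-1}|\bar N|.$$

Obtain $N'$ from $N$ by removing its first point in each fibre that it meets. Then
$$|N+R_G|\ge|N+R_{G-e}|+\ell\ge|N'+R_{G-e}|+2\ell.$$
The first inequality holds because adding $\{0,z_e\}$ creates a new last point in each of the $\ell$ fibres. The second holds because the first point of $N+R_{G-e}$ in a fibre is not in $N'+R_{G-e}$.

Let $x,y\in N'$, and let $e$ lie in the cut of $U$. Replacing a suitable one of $x,y$ by an earlier point of $N$ in its fibre increases $x(U)-y(U)$ by at least 1. So $N'$ satisfies the inequalities of the hypothesis for $G-e$.

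If $e$ is a bridge, this forces $N'=\emptyset$. Otherwise induction applies. In both cases $|N'+R_{G-e}|\ge2^n|N'|$. Since $|N|=|N'|+|\bar N|$, we are done. ∎

### 5.2. Coordinates

Take $G=K_4$ with all weights 1. Map $\mathbf e_1,\dots,\mathbf e_4$ to
$$\tfrac12(1,1,1),\quad \tfrac12(-1,-1,1),\quad \tfrac12(1,-1,-1),\quad \tfrac12(-1,1,-1).$$
The vectors $\pm z_e$ become the twelve *roots*, which are the permutations of $(\pm1,\pm1,0)$. They generate the lattice $L$ of integer vectors with even coordinate sum. We have $z_{12}=(1,1,0)$, $z_{34}=(1,-1,0)$, and
$$P=\{x:\|x\|_\infty\le4,\ \|x\|_1\le6\}.$$

Put $L'=\mathbb Z^3\setminus L$ and $\Pi=L'\cap\frac12P$. Then $Q\subseteq\Pi$ and $\Pi-\Pi\subseteq P$. Theorem 2 follows from the next proposition, exactly as Theorem 3 followed from Proposition 7.

**Proposition 9.** *Every finite avoiding set $A\subset L'$ satisfies $|A+\Pi|\ge8|A|$.*

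Call $N\subset L'$ *small* if $N-N\subset\operatorname{int}P$. Since $Q$ is a translate of $R_G$, Lemma 8 gives
$$|N+\Pi|\ge8|N|\qquad\text{for every small }N. \tag{5}$$
A small set stays small if we add points without increasing its maximum of any of the 14 facet functionals $\pm x_i$ and $\pm x_1\pm x_2\pm x_3$.

We say that a point $a$ *covers* the *sites* $a+\Pi$. The *height* of a point or site is its third coordinate. To describe horizontal layers, put
$$D_r=\{u\in\mathbb Z^2:\|u\|_1\le r,\ \|u\|_1\equiv r \bmod 2\}.$$
Then $|D_r|=(r+1)^2$ and $D_r+D_s=D_{r+s}$. Also put
$$D_3^*=D_3\setminus\{(\pm3,0),(0,\pm3)\},\qquad W=\{(\pm3,\pm1),(\pm2,\pm2),(\pm1,\pm3)\}.$$

The layers of $\Pi$ at heights $0,\pm1,\pm2$ are $D_3^*,D_2,D_1$ respectively. Hence the square $\Sigma=D_1\times\{0\}$ covers:

* the 21 sites $D_2\cup W$ at height 0;
* the 16 sites $D_3$ at each of the heights $\pm1$;
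* the 9 sites $D_2$ at each of the heights $\pm2$.

The following table lists, for three points, all the sites they cover that $\Sigma$ does not. We also use its images under the symmetries of $\Sigma$.

| point | height 1 | height 2 | height 3 | height 4 |
|---|---|---|---|---|
| $(0,0,1)$ | none | none | $D_1$ | none |
| $(1,1,1)$ | $(3,2),(2,3)$ | $(3,1),(2,2),(1,3)$ | $(1,1)+D_1$ | none |
| $(1,0,2)$ | none | $(3,\pm1),(2,\pm2)$ | $(1,0)+D_2$ | $(1,0)+D_1$ |

### 5.3. Proof of Proposition 9

Let $A$ be a counterexample of least size. For $B\subseteq A$, call a site *private* to $B$ if it is covered by $B$ but not by $A\setminus B$. Let $\operatorname{pr}(B)$ be the number of such sites. Minimality gives
$$\operatorname{pr}(B)<8|B|\qquad\text{for all nonempty }B\subseteq A. \tag{6}$$
By Proposition 7, $A$ contains a translate of $\Sigma$. We may assume that $\Sigma\subseteq A$.

Call $a,b\in A$ *near* if $a-b\in P$. Points covering a common site are near. Since $A$ is avoiding and $a-b\in L$, near points in fact satisfy
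$$\|a-b\|_1\le4,\qquad\|a-b\|_\infty\le3. \tag{7}$$
Adding a root to such a difference keeps it in $P$. Therefore:

> **(R)** Two points of $A$ that differ by a root are near the same points of $A$.

Let $N$ be the set of points of $A$ near one, and hence all, of the points of $\Sigma$. By (7), each $p\in N$ has $\|p\|_1\le3$ and $|p_1|,|p_2|\le2$. So $N\subseteq\Pi\cup\{(0,0,\pm3)\}$.

Split $N$ into $N^-$, $N^0$ and $N^+$, according as the height is at most $-2$, between $-1$ and $1$, or at least 2. Every point of $N^0\setminus\Sigma$ differs from a point of $\Sigma$ by a root. By (R),
$$\text{each point of }N^0\text{ is near exactly the points of }N. \tag{8}$$

Next we show that
$$\text{if }q\in A\setminus N\text{ is near some }p\in N^+,\text{ then }q_3\ge5. \tag{9}$$
There is a point $s\in\Sigma$ with $\|q-s\|_1\le6$ and $|q_i-s_i|\le4$ for $i=1,2$, by the following choices.

* If $p$ has height 2, take $s=p-(0,0,2)$.
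* If $p=(0,0,3)$ and $(q_1,q_2)\ne0$, then $\|q\|_1\le7$. Take $s$ with $\|q-s\|_1=\|q\|_1-1$.
* If $p=(0,0,3)$ and $(q_1,q_2)=0$, then $\|q\|_1\le5$. Take any $s$.

Since $q$ is not near $s$, we get $|q_3|\ge5$. Also $q_3\ge-1$ by (7). This proves (9).

Together, (8) and (9) give:

> **(P)** A site of height at most 2 that is covered by $N^0\cup N^+$ is not covered by $A\setminus N$.

Let $T=N\cap(D_1\times\{2\})$ and $t=|T|$. Call $(\pm1,\pm1,1)$ the *side points*. Let $k$ be the number of side points that differ from a point of $T$ by a root. The possible pairs $(t,k)$ are
$$(0,0),\ (1,2),\ (2,3),\ (2,4),\ (3,4),\ (4,4).$$
By the table, $T$ covers exactly $2t+k$ sites of $W\times\{2\}$. They lie in the quadrants of those $k$ side points.

**Case 1: both $N^+$ and $N^-$ are nonempty.** Points of $D_1\times\{2\}$ and $D_1\times\{-2\}$ differ by an element of $\partial P$. After a reflection, we may therefore assume that $N^-=\{(0,0,-3)\}$.

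By (7) and (8), $N^0=\Sigma\cup H$ with $H\subseteq D_2\times\{-1\}$. Let $h$ be the number of points $(\pm1,\pm1,-1)$ in $H$, and put $B=N^0\cup N^+$.

The point $(0,0,-3)$ covers only $D_1$ at height $-1$, only $D_2$ at height $-2$, and nothing higher. By (P), the following sites are private to $B$:

* $12+21+16+9=58$ sites covered by $\Sigma$ at heights $-1,0,1,2$;
* the $2t+k$ sites of $W\times\{2\}$ covered by $T$;
* five further sites at heights $-1$ and $-2$ for each point counted by $h$, by the reflected table.

If $t=4$, the 12 sites $(D_3\setminus D_1)\times\{3\}$ are private too. Indeed, $T$ covers them. A point $q\in A\setminus N$ covering one of them would be near all of $T$, by (R). Then (7) and (9) force $q=(0,0,5)$, and this point covers none of them.

Each point of $H$ is near each point of $N^+$. So $H=\emptyset$ if $(0,0,3)\in A$. Also, the horizontal $\ell_1$-distance from any point of $H$ to any point of $T$ is at most 1. If $t=1$, this gives $|H|\le2+h$ and $h\le2$. If $t=2$, it gives $|H|\le2$. If $t\ge3$, it gives $|H|\le1$. We obtain:

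| $t$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| size of $B$, at most | 5 | $7+h$ | 8 | 8 | 9 |
| $\operatorname{pr}(B)$, at least | 58 | $62+5h$ | 65 | 68 | 82 |

In every column $\operatorname{pr}(B)\ge8|B|$, contradicting (6).

**Case 2: one of $N^\pm$ is empty.** After a reflection, assume that $N^-=\emptyset$. Any two points of $N^+$ differ by an element of $P$. Together with (8), this shows that $N$ is small.

By (5) and (6), some site covered by $N$ is not private to $N$. So some $q\in A\setminus N$ is near a point $p\in N^+$.

This point $q$ is near every $p'\in T$. That is clear if $p'=p$, and it follows from (R) if $p-p'$ is a root. Otherwise $p,p'$ are opposite points of $D_1\times\{2\}$. Then $q_3=5$ by (7) and (9), the horizontal part of $q-p$ has $\ell_1$-norm at most 1, and so $q-p'\in P$.

On the other hand, $q$ is near no point of $N^0$. By (R), no point of $T$ differs from a point of $N^0$ by a root. Therefore:

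> **(G)** If $t\ge1$, then $A$ contains neither $(0,0,1)$ nor any of the $k$ side points that differ from a point of $T$ by a root.

We fill this gap and apply (5) to the enlarged set.

*Case 2a: $(0,0,3)\notin A$.* Then $N^+=T$ and $t\ge1$. Let $N'$ be $N$ together with the $k+1$ points in (G).

On each new point, every facet functional is at most its maximum on $\Sigma\cup T$. For example, suppose $(1,0,2)\in T$. The functional $x_1+x_2+x_3$ equals 3 at both $(1,1,1)$ and $(1,0,2)$. Each other functional $\pm x_1\pm x_2\pm x_3$ is at most 1 at $(1,1,1)$, and attains 1 on $\Sigma$. The functionals $\pm x_i$ and the point $(0,0,1)$ are immediate. So $N'$ is small.

By the table, adding $(0,0,1)$ covers no new site. Adding a side point covers at most three new sites. For $(1,1,1)$, when $(1,0,2)\in T$, these are $(3,2,1)$, $(2,3,1)$ and $(1,3,2)$. Hence
$$|N+\Pi|\ge|N'+\Pi|-3k\ge8|N|+8+5k.$$

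By (8) and (P), a site of $N+\Pi$ that is not private to $N$ is covered by $T$ and has height 3 or 4. For $k=2,3,4$, the number of these sites is at most $9+4$, $12+6$ and $16+9$ respectively. Each of these is less than $8+5k$. So $\operatorname{pr}(N)\ge8|N|$, contradicting (6).

*Case 2b: $(0,0,3)\in A$.* Let $N'$ be the union of $N$, the set $D_1\times\{2\}$, the point $(0,0,1)$ and all four side points. On the added points, every facet functional is at most its maximum on $\Sigma\cup\{(0,0,3)\}$. So $N'$ is small.

Let $j$ be the number of side points not in $A$. Put $\eta=1$ if $t\ge1$, and $\eta=0$ otherwise. By (G), $j\ge k$ and
$$|N'|\ge|N|+(4-t)+j+\eta.$$

By (P) and the table, each site of $N'+\Pi$ that is not private to $N$ belongs to one of three groups.

* Sites of height at least 3. These lie in the layers $D_3,D_2,D_1$ at heights $3,4,5$, so there are at most 29.
* Two sites at height 1 for each missing side point, giving $2j$.
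* Sites of $W\times\{2\}$ that lie in the quadrant of a missing side point and are not covered by $T$. There are $3j-(2t+k)$ of these.

Applying (5) to $N'$ gives
$$\operatorname{pr}(N)-8|N|\ \ge\ 8(4-t+j+\eta)-29-5j+2t+k\ =\ 3-6t+3j+k+8\eta.$$
For $t=0$ this is positive. For $1\le t\le4$ it is at least $11-2t>0$, because $j\ge k\ge t$. This contradicts (6).

All cases are impossible. This proves Proposition 9, and with it Theorem 2. ∎

The Corollary follows from Theorems 1–3 and the classification in Section 1.
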